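\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]

\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem*{Notations}{Notations}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cM}{\check{M}}
\newcommand{\cN}{\check{N}}
\newcommand{\logest}{\lesssim \log(1+|\xi|)}

\begin{document}

\title[Third order hyperbolic equations]
{A short proof of well-posedness for third order hyperbolic equations
under logarithmic conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Colombini, Gramchev, Orr\`u and
Taglialatela on the $\mathcal{C}^\infty$ well-posedness of third order weakly
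hyperbolic equations with time dependent coefficients. A change of phase moves
the middle root to zero, after which the lower order terms can be estimated
one coefficient at a time.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the $\mathcal{C}^\infty$ Cauchy problem for weakly
hyperbolic equations of third order whose coefficients depend only on time.
Its purpose is to give a short proof of the main theorem of Colombini,
Gramchev, Orr\`u and Taglialatela~\cite{CGOT}, which provides sufficient Levi
conditions for these equations.

When the characteristic roots are real and simple, well-posedness does not
depend on the lower order terms (Petrowski~\cite{Petrowski}). When roots
collide, one must restrict both these terms and the way in which the roots
meet. For second order equations, sufficient conditions were found by
Oleinik~\cite{Oleinik} and, for time dependent coefficients, by Colombini,
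Jannelli and Spagnolo~\cite{CJS}. At higher order, Colombini and
Orr\`u~\cite{CO} singled out the condition
\begin{equation} \label{E-CO}
\tau_j^2+\tau_k^2 \le C\,(\tau_j-\tau_k)^2 , \qquad j\ne k ,
\end{equation}
on the roots. Under~\eqref{E-CO} the natural energy is comparable to a diagonal
one; see Kinoshita and Spagnolo~\cite{KS}, and the account in~\cite{ST}.
For third order equations that need not satisfy~\eqref{E-CO},
Wakabayashi~\cite{Wakabayashi} gave pointwise sufficient conditions in the
analytic case. The conditions of~\cite{CGOT}, which we now recall, are integral
ones and require only finite regularity.

\medskip

Consider on $[0,T]\times\R^n$ the problem
\begin{gather}
Pu := \partial_t^3 u
  + \sum_{j=0}^2 \sum_{|\nu|\le 3-j} a_{j,\nu}(t)\,\partial_t^j\partial_x^\nu u = f ,
  \label{E-P} \\
\partial_t^j u(0,x) = u_j(x) , \qquad j=0,1,2 . \label{E-IC}
\end{gather}
Write
\[
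P = L(t,\partial_t,\partial_x)+M(t,\partial_t,\partial_x)
    +N(t,\partial_t,\partial_x)+p(t) ,
\]
where $L(t,\tau,\xi)$, $M(t,\tau,\xi)$ and $N(t,\tau,\xi)$ are homogeneous in
$(\tau,\xi)$ of degrees $3$, $2$ and $1$. Throughout, the coefficients of $L$
are in $\mathcal{C}^2([0,T])$, those of $M$ and $N$ are in
$\mathcal{C}^1([0,T])$, and $p\in L^\infty([0,T])$. The roots of $L$ in $\tau$
are assumed real for all $t\in[0,T]$ and $\xi\in\R^n$. The lower order
coefficients may be complex.

Following~\cite{CGOT}, set\footnote{In the arXiv version of \cite{CGOT} the
definition of $\LL$ is printed with $\partial_t^2$. Lemma~2.1 of that paper,
and the proof built on it, show that $\partial_\tau^2$ is meant.}
\[
\LL = L-\partial_\tau^2 L , \qquad
\cM = M-\tfrac12\,\partial_t\partial_\tau L , \qquad
\cN = N-\tfrac12\,\partial_t\partial_\tau M
       +\tfrac1{12}\,\partial_t^2\partial_\tau^2 L .
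\]
By the elementary Lemma~\ref{L-A}, the roots $\lambda_j$ of $\LL$ and the roots
$\mu_j$ of $\partial_\tau\LL$ are real and satisfy
\begin{equation} \label{E-roots}
\lambda_1<\mu_1<\lambda_2<\mu_2<\lambda_3 , \qquad \lambda_3-\lambda_1\ge1 .
\end{equation}
Being simple, they are $\mathcal{C}^2$ functions of $t$. We abbreviate
\[
\cM_j(t,\xi)=\cM\bigl(t,\lambda_j(t,\xi),\xi\bigr) , \qquad
\cN_j(t,\xi)=\cN\bigl(t,\mu_j(t,\xi),\xi\bigr) .
\]

\begin{Notations}
A prime denotes the derivative in $t$ at fixed $\xi$. The relation
$g\lesssim h$ means $g\le Ch$ with $C$ independent of $t$, of $\xi$ and of the
solution considered. Pointwise relations are understood for almost every $t$.
\end{Notations}

\begin{Theorem}[{\cite[Theorem~2]{CGOT}}] \label{T-main}
Suppose that, for all sufficiently large $|\xi|$,
\begin{align}
\int_0^T \sum_{j<k}
  \frac{|\lambda_j'-\lambda_k'|}{|\lambda_j-\lambda_k|}\,dt
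  &\logest , \label{H-1} \\
\int_0^T \sum_{j<k}
  \frac{|\lambda_j''-\lambda_k''|}{|\lambda_j'-\lambda_k'|+1}\,dt
  &\logest , \label{H-2} \\
\int_0^T \sum_{j=1}^3 \frac{|\cM_j'|}{|\cM_j|+1}\,dt
  &\logest , \label{H-3} \\
\int_0^T \sum_{j=1}^2 \frac{|\cN_j'|}{|\cN_j|+1}\,dt
  &\logest , \label{H-4} \\
\int_0^T \sum_{j=1}^3
  \frac{|\cM_j|}{\prod_{k\ne j}|\lambda_j-\lambda_k|}\,dt
  &\logest , \label{H-5} \\
\int_0^T \sum_{j=1}^2 \sqrt{\frac{|\cN_j|}{\mu_2-\mu_1}}\,dt
  &\logest . \label{H-6}
\end{align}
Then the problem \eqref{E-P}--\eqref{E-IC} is well-posed in
$\mathcal{C}^\infty$.
\end{Theorem}

\begin{Remark}
Well-posedness means that for $u_0,u_1,u_2\in\mathcal{C}^\infty(\R^n)$ and
$f\in\mathcal{C}([0,T];\mathcal{C}^\infty(\R^n))$ there is exactly one solution
$u\in\mathcal{C}^2([0,T];\mathcal{C}^\infty(\R^n))$ with $\partial_t^2u$
Lipschitz in $t$, and that $u$ depends continuously on the data. Since $p$ is
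only bounded, the equation holds for almost every $t$. Any further regularity
in $t$ of the coefficients and of $f$ passes to $u$ through the equation.

The standing assumptions make $\cN_j$ only continuous in $t$. We read
\eqref{H-4} as including its absolute continuity. This is implicit
in~\cite{CGOT}, where $\cN_j$ occurs in the energy and is differentiated.
\end{Remark}

The proof in~\cite{CGOT} uses an energy with seven components, three of which
are symmetrized compositions of first order factors. The error terms are then
rewritten by commutation identities and Lagrange interpolation. We avoid this
by two observations.

First, conjugation by $\exp(i\int\lambda_2\,dt)$ replaces the roots of $\LL$ by
$-\beta,0,\alpha$, with $\alpha,\beta>0$. Three such numbers \emph{always}
satisfy~\eqref{E-CO}. The energy therefore becomes equivalent to a diagonal
one, and no symmetrization of the factors is needed. Second, moving the two
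outer roots away from zero by the same weight $H$ changes only one coefficient
of the cubic, and makes the four lower order components of the energy
unnecessary. What remains is to bound three scalar coefficients.

The other ingredients are known. The energy in Lemma~\ref{L-energy} is the one
built from incomplete polynomials, as in Peyser~\cite{Peyser} and
Jannelli~\cite{Jannelli}, and its diagonal form is an instance of the
phenomenon in~\cite{KS}. Our weight is a variant of the weight $\mathcal{H}$
of~\cite{CGOT}, and plays the part of the parameter in the quasi-symmetrizer of
D'Ancona and Spagnolo~\cite{DS}. The case $\lambda=0$ of Lemma~\ref{L-phase} is
an identity of~\cite{CGOT}. Changes of phase are classical, usually as a way to
make the \emph{sum} of the roots vanish. In that normalization
Nishitani~\cite{Nishitani} obtains a diagonal energy for cubics by
diagonalizing the B\'ezout matrix. We do not know of an earlier use of the
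middle root for this purpose.

\medskip

Theorem~\ref{T-main} is proved in \S\ref{S-proof}, and the Appendix
verifies~\eqref{E-roots}. No result of~\cite{CGOT} is used. The only theorem we
quote is that of Paley, Wiener and Schwartz, in the standard last step.

\section{Proof of Theorem~\ref{T-main}} \label{S-proof}

Put $D=-i\partial_t$. For $Q(t,\tau)=\sum q_j(t)\tau^j$ we write
$Q(t,D)=\sum q_j(t)D^j$. After a Fourier transform in $x$ and multiplication by
$i$, the equation $Pu=0$ becomes
\begin{equation} \label{E-ode}
(L-iM-N+ip)(t,D,\xi)\,v=0 .
\end{equation}
Our aim is to find $k$ such that, for large $|\xi|$, every solution
of~\eqref{E-ode} satisfies
\begin{equation} \label{E-goal}
\sum_{j=0}^2|D^jv(t)| \lesssim (1+|\xi|)^k \sum_{j=0}^2|D^jv(s)| ,
\qquad 0\le s\le t\le T .
\end{equation}
Until \S\ref{S-end}, $\xi$ is large and fixed, and is omitted from the notation.

We begin with an estimate for a cubic with roots $-B<0<A$.

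\begin{Lemma} \label{L-energy}
Let $A,B>0$ be absolutely continuous on $[0,T]$, and let $w$ have an absolutely
continuous second derivative. Set
\[
W=|D^2w|+(A+B)\,|Dw|+AB\,|w| , \qquad
G=D^3w-(A-B)\,D^2w-AB\,Dw .
\]
If $|A'|\le\kappa A$, $|B'|\le\kappa B$ and $|G|\le\kappa W$ for some
$\kappa\in L^1([0,T])$, then
\[
W(t)\le 15\exp\Bigl(45\int_0^T\kappa\Bigr)\,W(s) , \qquad 0\le s\le t\le T .
\]
\end{Lemma}

\begin{proof}
Let
\[
z_1=D^2w-A\,Dw , \qquad
z_2=D^2w-(A-B)\,Dw-AB\,w , \qquad
z_3=D^2w+B\,Dw ,
\]
and $E=|z_1|+|z_2|+|z_3|$. Then $E\le3W$. Conversely $W\le5E$, because
\[
(A+B)\,Dw=z_3-z_1 , \qquad
D^2w=\frac{Bz_1+Az_3}{A+B} , \qquad
AB\,w=D^2w-(A-B)\,Dw-z_2 .
\]
Differentiation gives
\begin{align*}
(D+B)z_1&=G+iA'\,Dw , \\
Dz_2&=G+i(A'-B')\,Dw+i(AB)'\,w , \\
(D-A)z_3&=G-iB'\,Dw .
\end{align*}
Each right-hand side has modulus at most $3\kappa W$. Since $A$ and $B$ are
real, it follows that $|z_j|'\le3\kappa W$. Hence $E'\le45\kappa E$, and
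Gronwall's lemma concludes the proof.
\end{proof}

The second lemma says that a change of phase acts on $L$, $\cM$ and $\cN$ by
translation in $\tau$.

\begin{Lemma} \label{L-phase}
Let $\lambda\in\mathcal{C}^2([0,T])$ and $\phi'=\lambda$. For any symbol $Q$
put $Q^\sharp(t,\tau)=Q(t,\tau+\lambda(t))$. Then
\[
e^{-i\phi}\,(L-iM-N)(t,D)\,e^{i\phi}
  =(L^\sharp-i\widetilde M-\widetilde N)(t,D) ,
\]
where
\begin{equation} \label{E-tilde}
\widetilde M=\cM^\sharp+\tfrac12\,\partial_t\partial_\tau(L^\sharp) , \qquad
\widetilde N=\cN^\sharp+\tfrac12\,\partial_t\partial_\tau(\cM^\sharp)
   +\tfrac16\,\partial_t^2\partial_\tau^2(L^\sharp) .
\end{equation}
\end{Lemma}

\begin{proof}
For $j=1,2,3$ the operators $e^{-i\phi}D^je^{i\phi}=(D+\lambda)^j$ have symbols
\[
\tau+\lambda , \qquad (\tau+\lambda)^2-i\lambda' , \qquad
(\tau+\lambda)^3-3i\lambda'(\tau+\lambda)-\lambda'' .
\]
So, with subscripts denoting partial derivatives, the stated identity holds with
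\begin{equation} \label{E-tilde2}
\widetilde M=\bigl(M+\tfrac12\lambda'L_{\tau\tau}\bigr)^\sharp , \qquad
\widetilde N=N^\sharp+\tfrac12\lambda'M_{\tau\tau}+\lambda'' .
\end{equation}
Since $L$ is a monic cubic and $M$ is at most quadratic in $\tau$, the chain
rule gives
\begin{align*}
\partial_t\partial_\tau(L^\sharp)
  &=(L_{t\tau}+\lambda'L_{\tau\tau})^\sharp , \\
\partial_t\partial_\tau(\cM^\sharp)
  &=\bigl(M_{t\tau}-\tfrac12L_{tt\tau\tau}+\lambda'M_{\tau\tau}\bigr)^\sharp , \\
\partial_t^2\partial_\tau^2(L^\sharp)
  &=L_{tt\tau\tau}+6\lambda'' .
\end{align*}
Substituting these and the definitions of $\cM$, $\cN$ into~\eqref{E-tilde},
and using $\frac1{12}-\frac14+\frac16=0$, we obtain~\eqref{E-tilde2}.
\end{proof}

\subsection{Moving the middle root to zero}

We apply Lemma~\ref{L-phase} with $\lambda=\lambda_2$. Let
\[
\alpha=\lambda_3-\lambda_2 , \qquad \beta=\lambda_2-\lambda_1 , \qquad
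\gamma=\alpha-\beta , \qquad \delta=\alpha+\beta .
\]
Thus $\alpha,\beta>0$, $|\gamma|\le\delta$ and $\delta\ge1$. We have
$\LL^\sharp=\tau(\tau-\alpha)(\tau+\beta)$ and $L=\LL+\partial_\tau^2\LL$, so
\[
L^\sharp=\tau^3-\gamma\tau^2-\alpha\beta\,\tau+6\tau-2\gamma .
\]
Write
\[
\cM^\sharp=m_2\tau^2+m_1\tau+m_0 , \qquad \cN^\sharp=n_1\tau+n_0 .
\]
The leading coefficients $m_2=a_{2,0}$ and $n_1=a_{1,0}-a_{2,0}'$ do not depend
on $\xi$, and $m_2$, $m_2'$, $n_1$ are bounded. Evaluating $\cM^\sharp$ at
$\tau=-\beta,0,\alpha$ and $\cN^\sharp$ at $\tau=\mu_1-\lambda_2$, we find
\begin{equation} \label{E-mn}
m_0=\cM_2 , \qquad
m_1=\frac{\cM_3-\cM_1}{\delta}-m_2\gamma , \qquad
n_0=\cN_1+n_1(\lambda_2-\mu_1) .
\end{equation}
By Lemma~\ref{L-phase}, if $v$ solves~\eqref{E-ode}, then $w=e^{-i\phi}v$ solves
\begin{equation} \label{E-w}
D^3w-\gamma\,D^2w-\alpha\beta\,Dw=r_2\,D^2w+r_1\,Dw+r_0\,w ,
\end{equation}
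where
\begin{align*}
r_2&=im_2 , \\
r_1&=i(m_1-\gamma')+n_1+m_2'-6 , \\
r_0&=i\bigl(m_0-\tfrac12(\alpha\beta)'-p\bigr)
     +n_0+\tfrac12m_1'-\tfrac13\gamma''+2\gamma .
\end{align*}

\subsection{The weight}

Let $K$ be $1$ plus the sum of the six integrands in
\eqref{H-1}--\eqref{H-6}, so that
\begin{equation} \label{E-K}
\int_0^TK\,dt\logest .
\end{equation}
The definition of $K$ gives
\begin{equation} \label{E-logder}
|h'|\le Kh \quad\text{for}\quad
h=\alpha,\ \beta,\ \delta,\ |\alpha'|+1,\ |\beta'|+1,\ |\cM_j|+1,\ |\cN_1|+1 ,
\end{equation}
and, since $\mu_2-\mu_1\le\delta$,
\begin{equation} \label{E-size}
|\cM_2|\le K\alpha\beta , \qquad
|\cM_1|+|\cM_3|\le K\delta^2 , \qquad
|\cN_1|\le K^2\delta .
\end{equation}
Define
\[
H=1+\frac{|\alpha'|+|\beta'|+2}{\delta}
   +\frac{|\cM_1|+|\cM_3|+2}{\delta^2}
   +\sqrt{\frac{|\cN_1|+1}{\delta}} .
\]
This function is absolutely continuous, and
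\begin{equation} \label{E-H}
1\le H\lesssim K , \qquad |H'|\le3KH .
\end{equation}
The upper bound on $H$ follows from~\eqref{E-logder}, \eqref{E-size} and
$\delta\ge1$. For the bound on $H'$, note that $H-1$ is a sum of terms
$h^a\delta^{-b}$, with $h$ as in~\eqref{E-logder}, $a,b>0$ and $a+b\le3$. The
logarithmic derivative of such a term has modulus at most $(a+b)K$.

\subsection{Estimation of the coefficients}

We claim that
\begin{equation} \label{E-r}
|r_2|\lesssim1 , \qquad |r_1|\lesssim H\delta , \qquad
|r_0|\lesssim K(\alpha\beta+H\delta) .
\end{equation}
Indeed, by \eqref{E-mn}, \eqref{E-logder}, \eqref{E-size} and the definition
of $H$,
\begin{align*}
|\gamma'|+|m_1|&\lesssim H\delta , \\
|m_0|+|(\alpha\beta)'|&\le3K\alpha\beta , \\
|\gamma''|&\le K(|\alpha'|+|\beta'|+2)\le KH\delta , \\
|n_0|&\le H^2\delta+|n_1|\,\delta\lesssim KH\delta , \\
|m_1'|&\le 2K\,\frac{|\cM_1|+|\cM_3|+2}{\delta}
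        +|m_2'\gamma|+|m_2\gamma'|\lesssim KH\delta .
\end{align*}
All the other terms in $r_1$ are $\lesssim1$, and those in $r_0$ are
$\lesssim\delta$. This proves~\eqref{E-r}.

\subsection{Estimation of the solution}

Take $A=\alpha+H$ and $B=\beta+H$ in Lemma~\ref{L-energy}. Then
\[
A-B=\gamma , \qquad A+B=\delta+2H , \qquad AB=\alpha\beta+H(\delta+H) ,
\]
so equation~\eqref{E-w} reads
\[
G=r_2\,D^2w+\bigl(r_1-H(\delta+H)\bigr)\,Dw+r_0\,w .
\]
By \eqref{E-r} and $H\lesssim K$, the three coefficients on the right are
bounded, up to a constant, by $K$, $K(A+B)$ and $KAB$. That is,
$|G|\lesssim KW$. Moreover $|A'|\le3KA$ and $|B'|\le3KB$, by~\eqref{E-logder}
and~\eqref{E-H}. So the lemma applies with $\kappa$ a constant multiple of $K$,
and~\eqref{E-K} yields
\begin{equation} \label{E-W}
W(t)\lesssim(1+|\xi|)^{k_0}\,W(s) , \qquad 0\le s\le t\le T ,
\end{equation}
with $k_0$ independent of $\xi$.

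To return to $v$, we check that $A$, $B$, $\lambda_2$ and $\lambda_2'$ are
polynomially bounded in $\xi$. For $H$ this follows from \eqref{E-K}
and~\eqref{E-H}, since
\[
\max_t H\le\Bigl(\frac1T\int_0^TH\,dt\Bigr)\exp\Bigl(3\int_0^TK\,dt\Bigr) .
\]
The roots of $\LL$ satisfy $|\lambda_j|\lesssim1+|\xi|$. Their sum is
$3\lambda_2+\gamma=-\sum_{|\nu|=1}a_{2,\nu}\xi^\nu$, whence
$|\lambda_2'|\lesssim|\xi|+H\delta$. Now $A,B\ge1$, $|v|=|w|$, and
\[
e^{-i\phi}Dv=Dw+\lambda_2w , \qquad
e^{-i\phi}D^2v=D^2w+2\lambda_2\,Dw+(\lambda_2^2-i\lambda_2')\,w .
\]
Hence $W$ and $\sum_{j=0}^2|D^jv|$ bound each other up to a constant and a fixed
power of $1+|\xi|$. Thus \eqref{E-W} implies~\eqref{E-goal}.

\subsection{Conclusion} \label{S-end}

The passage from \eqref{E-goal} to well-posedness is standard, and we include
it for completeness. For $\zeta\in\C^n$ and $0\le s\le t\le T$, let
$\Phi(t,s,\zeta)$ be the matrix that maps $(v,v',v'')(s)$ to $(v,v',v'')(t)$
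for the solutions of $P(t,\partial_t,i\zeta)v=0$. It is entire in $\zeta$.
Gronwall's lemma, applied to the vector
$\bigl((1+|\zeta|)^2v,\,(1+|\zeta|)v',\,v''\bigr)$, gives
$|\Phi|\le Ce^{c|\zeta|}$ with $C,c$ independent of $t,s,\zeta$. This covers the
bounded frequencies, so by~\eqref{E-goal} we have
$|\Phi(t,s,\xi)|\lesssim(1+|\xi|)^k$ for all real $\xi$.

The Paley--Wiener--Schwartz theorem \cite[Chapter~VII]{Schwartz} states that an
entire function bounded by $Ce^{c|\zeta|}$, and of polynomial growth on $\R^n$,
is the Fourier transform of a distribution supported in $\Gamma=[-c,c]^n$. It
applies to each entry of $\Phi(t,s,\cdot)$.

If the data have compact support in $x$, then Duhamel's formula for
$U=(u,\partial_tu,\partial_t^2u)^{\top}$,
\[
\widehat U(t,\xi)=\Phi(t,0,\xi)\,\widehat U(0,\xi)
  +\int_0^t\Phi(t,s,\xi)\,\bigl(0,0,\widehat f(s,\xi)\bigr)^{\top}ds ,
\]
defines the unique solution with compact support in $x$. It satisfies estimates
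in every Sobolev space with a loss of $k$ derivatives, and $u(t,x)$ depends only
on the data near $x+\Gamma$. A locally finite partition of unity in $x$ then
gives existence and continuous dependence for arbitrary smooth data.

Finally, let $u$ be any solution with zero data. Given $x$, choose
$\chi\in\mathcal{C}_0^\infty(\R^n)$ equal to $1$ near $x+\Gamma$. Then $\chi u$
has compact support and zero initial data, and $P(\chi u)=[P,\chi]u$ vanishes
near $x+\Gamma$. Hence $u(t,x)=0$ for all $t$. Theorem~\ref{T-main} is proved.
\qed

\begin{Remark}
The proof uses \eqref{H-2} only for the two pairs of adjacent roots,
\eqref{H-3} only for $j=1,3$, and \eqref{H-4} and \eqref{H-6} only for $j=1$.
\end{Remark}

\appendix
\section{The roots of the auxiliary polynomial}

The following is an elementary case of a lemma of Jannelli~\cite{Jannelli}.

\begin{Lemma} \label{L-A}
Let $L(\tau)$ be a monic cubic with real roots, and let
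$\LL=L-\partial_\tau^2L$. Then the roots $\lambda_j$ of $\LL$ and $\mu_j$ of
$\partial_\tau\LL$ are real and, when ordered increasingly,
satisfy~\eqref{E-roots}.
\end{Lemma}

\begin{proof}
After a translation, $L=\tau^3-a\tau-b$ with $4a^3\ge27b^2$, so that $a\ge0$.
Then $\LL=\tau^3-(a+6)\tau-b$ has discriminant $4(a+6)^3-27b^2>0$, and hence
three distinct real roots. By Rolle's theorem these are separated by the
critical points $\pm\sqrt{(a+6)/3}$. In particular
$\lambda_3-\lambda_1>\mu_2-\mu_1\ge2\sqrt2$.
\end{proof}

\end{document}
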